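\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\X{{\mathfrak X}}
\def\F{{\mathcal F}}
\def\St{{\mathcal S}}
\def\Rv{{\mathcal R}}
\def\Y{{\mathcal Y}}
\def\Z{{\mathcal Z}}
\def\W{{\mathcal W}}
\def\N{{\mathcal N}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\OO{{\mathcal O}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\ddt{\frac{\d}{\d t}}
\def\dist{{\rm dist}}
\def\dv{{\rm div}\,}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
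\numberwithin{equation}{section}

\title[Energy-critical viscoelasticity]
{Energy-critical viscoelasticity\\ with singular and slowly fading memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study, in the minimal state framework, the equation
$$\ptt u-\Delta\Big[u-\int_0^\infty\mu(s)u(t-s)\d s\Big]+f(u)=g$$
on a smooth bounded domain of $\R^3$. The memory is the only source of dissipation. The known theory of its attractors requires $f$ to be at most cubic and $\mu$ to decay exponentially. We remove both restrictions. For $f$ up to the energy-critical quintic growth, and for every nonincreasing, locally absolutely continuous kernel of total mass in $(0,1)$, the equation generates a locally Lipschitz semigroup on the whole space of finite energy states. This semigroup has a compact global attractor, bounded in $H^2\times H^1$. The attractor is finite-dimensional for generic $g$, and for every $g$ if $\mu$ decays exponentially.
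\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preamble}

\subsection{The problem}
The past of a viscoelastic body acts on its future motion only through one function of time, the stress left over by the previous deformations. Fabrizio, Giorgi and Pata \cite{FGP} took this function, the {\it minimal state}, as the initial datum. They built the linear semigroup for a wide class of kernels, proved its exponential stability when the kernel decays exponentially, and pointed to semilinear problems and their attractors as a further use of the method.

Two questions arise from this programme. Can the nonlinear theory reach the quintic exponent, the largest one controlled by the elastic energy? And is there an attractor when the memory fades slowly, as it does in the power-law models of polymers? We answer both in the affirmative, for every kernel admitted in \cite{FGP} and for arbitrarily large states.

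\subsection{Plan of the paper}
Section~\ref{S2} reviews earlier work and describes the obstacles. The model is set up in Section~\ref{S3}, and the results are stated in Section~\ref{S4}. After some notation (Section~\ref{S5}), we prove space-time estimates for the linear equation in Section~\ref{S6}. Concentration is ruled out in Section~\ref{S7}, and the semigroup is constructed in Section~\ref{S8}. Section~\ref{S9} and Section~\ref{S10} deal with the attractor. In the final Section~\ref{S11} we return to the weighted state and history spaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Historical Introduction}
\label{S2}

\subsection{Attractors in viscoelasticity}
In the history space of Dafermos \cite{DAF}, global attractors for waves damped by memory alone were obtained by Giorgi, Mu\~noz Rivera and Pata \cite{GPR} and by Conti and Pata \cite{COP}. The minimal state framework was treated by Conti, Marchini and Pata \cite{CMP}. Danese, Geredeli and Pata \cite{DGP} then constructed exponential attractors in both settings. In these works $f$ is at most cubic, and the kernel satisfies at least
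\begin{equation}
\label{NEC}
\mu(t+s)\leq C\e^{-\alpha t}\mu(s),\quad\forall t,s>0,
\end{equation}
for some $\alpha>0$. In the weighted spaces used there, \eqref{NEC} is necessary even for the uniform decay of the linear semigroup \cite{CP,FGP}. We know of no result on attractors for this equation beyond either restriction.

\subsection{Quintic waves}
The defocusing quintic wave equation is globally well posed on $\R^3$ by the work of Grillakis \cite{GRI} and of Shatah and Struwe \cite{SHS}, and on bounded domains by that of Burq, Lebeau and Planchon \cite{BLP}. With the frictional damping $\pt u$, the attractor was found by Kalantarov, Savostianov and Zelik \cite{KSZ}. These results rest on space-time integrability of the solution, such as $u\in L^5_tL^{10}_x$.

\subsection{What changes with memory}
There are three new obstacles.

First, if $\mu$ is unbounded at zero, the memory is not a bounded perturbation of the wave equation. We transfer the elastic estimates to the viscoelastic equation by means of a composition operator on a Hardy space. This is related to the subordination principle of Pr\"uss \cite[Chapter 4]{PRU}, but needs no higher monotonicity of $\mu$.

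Second, a singularity stored in the state stays where it is. Thus a finite energy solution does {\it not} belong to $L^5_tL^{10}_x$ in general. The state acts as a force in $H^{-1}$. For static forces of that class and frictional damping, Liu, Meng and Sun reached the exponent $25/7$ on bounded domains \cite{LMS1}, and recently all subquintic exponents on $\R^3$ \cite{LMS2}, by subtracting a stationary solution. We subtract a small quasistatic solution. The resulting critical potential is handled in the norm $L^\infty_xL^2_t$ (compare \cite{BG}), through local energy estimates and a trace inequality.

Third, without \eqref{NEC} the energy stored in the remote past is not dissipated uniformly. Its influence on the motion does fade uniformly, however, and an unweighted norm on the states detects this.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Equation and Its States}
\label{S3}

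\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ be the Dirichlet Laplacian, with first eigenvalue $\lambda_1$. We set $H=L^2(\Omega)$, with norm $\|\cdot\|$, and $V=H^1_0(\Omega)$, with norm $\|u\|_V=\|\nabla u\|$.

\subsection{Assumptions}
The kernel $\mu:(0,\infty)\to[0,\infty)$ is nonincreasing and locally absolutely continuous, and
\begin{equation}
\label{MU}
\kappa=\int_0^\infty\mu(s)\d s\in(0,1).
\end{equation}
Up to a rescaling of time, these are the standing assumptions of \cite{FGP}. We put
$$\omega=1-\kappa,\qquad M(t)=\int_t^\infty\mu(s)\d s,\qquad\kappa_t=\kappa-M(t).$$
The force $g$ belongs to $H$. The function $f\in C^2(\R)$, with $f(0)=0$, satisfies
\begin{equation}
\label{EFFE}
|f''(r)|\leq C(1+|r|^3),\qquad
\lim_{|r|\to\infty}\frac{f(r)}{r^5}=\gamma\geq0,\qquad
\liminf_{|r|\to\infty}\frac{f(r)}{r}>-\omega\lambda_1.
\end{equation}

\begin{example}
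One can take for $f$ any quintic polynomial vanishing at zero, with positive leading coefficient, and $\mu(s)=cs^{-a}(1+s)^{-b}$, where $0\leq a<1<a+b$ and $c>0$ complies with \eqref{MU}. Subquintic nonlinearities correspond to $\gamma=0$.
\end{example}

\subsection{States and solutions}
Functions of $t\geq0$ are extended by zero to $t<0$, and $\mu*u(t)=\int_0^\infty\mu(s)u(t-s)\d s$. A past history $\phi_0$ enters the problem only through the state function $F_0(t)=\int_0^\infty\mu(t+s)\phi_0(s)\d s$, and the equation reads
\begin{equation}
\label{EQ}
\ptt u+A[u-\mu*u-F_0]+f(u)=g,\qquad u(0)=u_0,\quad\pt u(0)=v_0.
\end{equation}
We take $F_0$ in the Banach space $\F$ of absolutely continuous functions $F:[0,\infty)\to V$ that vanish at infinity and satisfy
$$\|F\|_\F=\int_0^\infty\|F'(\tau)\|_V\d\tau<\infty.$$
A {\it state} is a triplet $z=(u_0,v_0,F_0)$ in $\X=V\times H\times\F$, which carries the sum norm. This space contains the extended state space of \cite{FGP} (see Section~\ref{S11}). States are minimal, since \eqref{EQ} recovers $z$ from $u$.

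\begin{definition}
A {\it weak solution} on $[0,T]$ is a function $u\in C([0,T],V)\cap C^1([0,T],H)$ satisfying \eqref{EQ} in $V^*$. It is a {\it Shatah--Struwe solution} if also $u\in L^5(0,T;L^{10}(\Omega))$. We call $z$ a {\it Strichartz state} if $F_0\in L^5(0,T;L^{10}(\Omega))$ for every $T$.
\end{definition}

Strichartz states are dense in $\X$. The state of a solution at time $t$ is $(u(t),\pt u(t),F^t)$, where
\begin{equation}
\label{FT}
F^t(\tau)=F_0(t+\tau)+\int_0^t\mu(\tau+s)u(t-s)\d s.
\end{equation}
Indeed, $u(t+\cdot)$ solves \eqref{EQ} with this initial state. For every $r\geq0$,
\begin{equation}
\label{TAIL}
\int_r^\infty\|(F^t)'\|_V\d\tau\leq\int_{t+r}^\infty\|F_0'\|_V\d\tau
+\int_0^t\mu(r+s)\|u(t-s)\|_V\d s.
\end{equation}
The set $\E$ of {\it stationary states} consists of the triplets $(u_\star,0,Mu_\star)$ with $u_\star\in V$ and $\omega Au_\star+f(u_\star)=g$. Such a state is {\it hyperbolic} if $\omega A+f'(u_\star)$ is injective.

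\begin{definition}
A set $B\subset\X$ is {\it fading} if it is bounded and $\int_t^\infty\|F_0'\|_V\d\tau\to0$ as $t\to\infty$, uniformly on $B$.
\end{definition}

Compact sets are fading. So are the bounded sets of the phase spaces of \cite{DAF} and \cite{FGP}, as we check in Section~\ref{S11}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the Results}
\label{S4}

\begin{theorem}
\label{THA}
A state admits a global Shatah--Struwe solution if and only if it is a Strichartz state, and this solution is unique. The resulting solution operators extend uniquely to a semigroup of continuous maps $S(t):\X\to\X$. Moreover:
\begin{itemize}
\item[(i)] for every $z\in\X$, the trajectory $S(t)z=(u(t),\pt u(t),F^t)$ is continuous, and $u$ is a weak solution;
\item[(ii)] for every $L>0$, each compact subset of $\X$ has a neighborhood on which the maps $S(t)$, $t\leq L$, are uniformly Lipschitz.
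\end{itemize}
\end{theorem}

\begin{theorem}
\label{THB}
There is a unique compact set $\A\subset\X$ such that $S(t)\A=\A$ for all $t\geq0$ and
$$\lim_{t\to\infty}\sup_{z\in B}\dist_\X(S(t)z,\A)=0$$
for every fading set $B$. Moreover:
\begin{itemize}
\item[(i)] every trajectory approaches $\E$ as $t\to\infty$, and every complete trajectory in $\A$ approaches $\E$ as $t\to-\infty$;
\item[(ii)] $\|Au\|+\|v\|_V+\int_0^\infty\|AF'\|\d\tau$ is bounded for $(u,v,F)\in\A$;
\item[(iii)] if $\int_0^\infty\e^{\alpha s}\mu(s)\d s<\infty$ for some $\alpha>0$, then $\A$ has finite fractal dimension;
\item[(iv)] for any kernel, $\A$ has finite Hausdorff dimension if all stationary states are hyperbolic, which is the case for $g$ in a residual subset of $H$.
\end{itemize}
\end{theorem}

In Corollary~\ref{COR} we show that $\A$ attracts bounded sets in the stronger norms of \cite{DAF,FGP} exactly when \eqref{NEC} holds.

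\begin{remark}
If $z$ is not a Strichartz state, its solution is singled out as the unique limit of Shatah--Struwe solutions. We do not claim uniqueness among all weak solutions. Nor do we know whether $\A$ is finite-dimensional when the hypotheses of (iii) and (iv) both fail.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and Tools}
\label{S5}

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $n$ for the outer normal, and $P_k$ for the projection onto the first $k$ eigenfunctions of $A$. Functions are extended by zero outside $\Omega$. For a time interval $J$, let
$$\St(J)=L^5(J;L^{10}(\Omega)),\qquad\Rv(J)=L^\infty(\Omega;L^2(J)),\qquad\Y(J)=\St(J)\cap\Rv(J),$$
and define
\begin{align*}
\|k\|_{\Z(J)}^2&=\sup_{x_0,\,r>0}\frac1r\int_J\int_{B(x_0,r)}|k|^2,\\
\|h\|_{\W(J)}&=\sup\Big\{\int_J\int_\Omega|hk|\,:\,\|k\|_{\Z(J)}\leq1\Big\},\\
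\|h\|_{\N(J)}&=\inf\big\{\|h_1\|_{L^1(J;H)}+\|h_2\|_{\W(J)}\,:\,|h|\leq|h_1|+|h_2|\big\}.
\end{align*}
We omit $J$ when $J=(0,T)$. Equivalently, $\|h\|_{\W(J)}$ is the supremum of $\int_\Omega\|h(\cdot,x)\|_{L^2(J)}G(x)\d x$ over all $G\geq0$ with $\int_{B(x_0,r)}G^2\leq r$ on every ball. Gluing test functions, we find
\begin{equation}
\label{SUPER}
\sum_j\|h\|_{\W(J_j)}^2\leq\|h\|_{\W(J)}^2
\end{equation}
for nonoverlapping intervals $J_j\subset J$. Since $|x-x_0|^{-2}$ has integral at most $4\pi r$ on any ball of radius $r$,
\begin{equation}
\label{HARDY}
\big\||x-x_0|^{-1}y\big\|_{\Z(J)}\leq C\|y\|_{\Rv(J)}.
\end{equation}
On $W^{1,1}(0,T;V)$ we use the norm $\|p\|_*=\|p(0)\|_V+\int_0^T\|p'\|_V\d t$. The time-independent function $q=|p(0)|+\int_0^T|p'|\d t$ satisfies
\begin{equation}
\label{MAJ}
|p|\leq q,\qquad\|q\|_V\leq\|p\|_*.
\end{equation}

\subsection{Four known results}
We use the following facts.

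\smallskip\noindent
{\bf (K1)} (Smith and Sogge \cite[Theorem 7.1]{SMS}; see \cite[Theorem A]{BLP}.) If the spectrum of $y$ with respect to $\sqrt A$ lies in $[j,j+1)$, then $\|y\|_5\leq C(1+j)^{2/5}\|y\|$.

\smallskip\noindent
{\bf (K2)} (Elliott and Jury \cite{EJ}.) Let $\psi$ be a holomorphic self-map of the right half-plane with $\psi(\zeta)/\zeta\to1$ as $\zeta\to\infty$ nontangentially. Then composition with $\psi$ has norm one on the Hardy space $H^2$ of the half-plane.

\smallskip\noindent
{\bf (K3)} (Adams \cite{ADA}.) If a positive measure $\nu$ on $\R^3$ satisfies $\nu(B(x,r))\leq r^2$ on all balls, then $\int q^4\d\nu\leq C\|\nabla q\|^4$ for $q\in H^1(\R^3)$.

\smallskip\noindent
{\bf (K4)} (\cite[Section 3]{BLP}.) For $\theta\in V\cap L^{10}(\Omega)$,
$$\|A^{7/20}\theta^5\|_{5/4}\leq C\|\theta\|_{10}^4\|\theta\|_6^{3/10}\|\theta\|_V^{7/10}.$$
This comes from interpolating the H\"older bounds for $\theta^5$ in $L^{30/17}$ and in $W^{1,10/9}$. The domain of $A^{7/20}$ in $L^{5/4}$ is $H^{7/10,5/4}$ by \cite{SEE}.

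\subsection{A product estimate}
Let $[a]_J$ be the infimum of $\|b\|_{\St(J)}+\|q\|_V$ over all majorants $|a(t,x)|\leq|b(t,x)|+|q(x)|$. By \eqref{MAJ}, $[p]\leq\|p\|_*$.

\begin{lemma}
\label{PROD}
We have $\|q^4y\|_{\W(J)}\leq C\|q\|_V^4\|y\|_{\Rv(J)}$ and
$$\|a_1a_2a_3a_4\,y\|_{\N(J)}\leq C[a_1]_J[a_2]_J[a_3]_J[a_4]_J\|y\|_{\Y(J)}.$$
\end{lemma}

\begin{proof}
If $\int_{B(x,r)}G^2\leq r$, then $\int_{B(x,r)}G\leq Cr^2$. So (K3) with $\d\nu=G\,\d x$ gives the first bound. For the second, normalize $[a_i]_J=1$ and use $|a_1a_2a_3a_4|\leq C\sum_i(b_i^4+q_i^4)$. The terms $b_i^4y$ are bounded in $L^1(J;H)$ by H\"older's inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Linear Equation}
\label{S6}

\subsection{The energy}
Set $m(\d s)=-\mu'(s)\d s$ and $\delta_su(t)=u(t)-u(t-s)$. For $a\in W^{1,1}(0,T)$, Fubini's theorem gives $(\mu*a)'=\int_0^\infty\delta_sa\,m(\d s)$. Hence, for two such functions,
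\begin{equation}
\label{LEIB}
a(\mu*b)'+b(\mu*a)'=(\mu*(ab))'+\int_0^\infty\delta_sa\,\delta_sb\,m(\d s).
\end{equation}
Define
\begin{align*}
E[u]&=\frac12\Big(\|\pt u\|^2+\omega\|u\|_V^2+\int_0^\infty\mu(s)\|\delta_su\|_V^2\d s\Big),\\
D[u]&=\frac12\int_0^\infty\|\delta_su\|_V^2\,m(\d s).
\end{align*}
For $F\in W^{1,1}(0,T;V)$ and $h\in L^1(0,T;H)$, consider
\begin{equation}
\label{LIN2}
\ptt u+A[u-\mu*u-F]=h.
\end{equation}
Each Fourier coefficient solves a scalar Volterra equation, and \eqref{LEIB} yields
\begin{equation}
\label{ENID}
\ddt\big(E[u]-\l F,u\r_V\big)+D[u]=\l h,\pt u\r-\l F',u\r_V.
\end{equation}
Summing over the modes, \eqref{LIN2} has a unique weak solution for data in $V\times H$. It satisfies \eqref{ENID} and, with $C$ independent of $T$,
\begin{equation}
\label{ENEST}
\sup_{[0,T]}\big(\|u\|_V+\|\pt u\|\big)\leq C\big(\|u(0)\|_V+\|\pt u(0)\|+\|F\|_*+\|h\|_{L^1H}\big).
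\end{equation}

Dispersion is a property of the stress variable $\sigma=u-\mu*u-F$ rather than of $u$. Together with $v=\pt u$, it solves
\begin{equation}
\label{LIN}
\begin{cases}
\pt\sigma=v-\mu*v-\xi,\\
\pt v=-A\sigma+h,
\end{cases}
\qquad(\sigma,v)(0)=(\sigma_0,v_0),
\end{equation}
with $\xi=\mu u(0)+F'$. Conversely, for any $\xi\in L^1(0,T;V)$, system \eqref{LIN} amounts to \eqref{LIN2} for
\begin{equation}
\label{WDEF}
w(t)=\int_0^tv,\qquad\text{with}\quad F(t)=-\sigma_0+\int_0^t\xi,\quad\sigma=w-\mu*w-F.
\end{equation}
In particular, $\omega\sup\|w\|_V\leq2\sup\|\sigma\|_V+\|\xi\|_{L^1V}$.

\begin{remark}[Restarting]
\label{RESTART}
On a subinterval $J=[t_1,t_2]$, a solution of \eqref{LIN} solves the same system with initial time $t_1$, provided that we add to $\xi$ the function
$$\int_0^{t_1}\mu(t-s)v(s)\d s=\mu(t-t_1)w(t_1)+\int_0^{t_1}\mu'(t-s)w(s)\d s.$$
Its norm in $L^1(J;V)$ is at most $2\kappa_{|J|}\sup_{[0,t_1]}\|w\|_V$.
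\end{remark}

\subsection{Statement of the estimates}

\begin{theorem}
\label{THLIN}
Let $T\leq1$ and $h\in L^1(0,T;H)$. The solution to \eqref{LIN} satisfies
\begin{multline}
\label{EST1}
\sup_{[0,T]}\big(\|\sigma\|_V+\|v\|\big)+\|\sigma\|_\Y+\|\nabla\sigma\|_\Z+\|v\|_\Z\\
\leq C\big(\|\sigma_0\|_V+\|v_0\|+\|\xi\|_{L^1V}+\|h\|_\N\big).
\end{multline}
If $\sigma_0$, $v_0$ and $\xi$ vanish, then also
\begin{equation}
\label{EST2}
\|\sigma\|_\St\leq C\|A^{7/20}h\|_{L^{5/4}((0,T)\times\Omega)}.
\end{equation}
The constant depends only on $\Omega$ and $\kappa$.
\end{theorem}

We first collect the elastic estimates. They are variants of those in \cite{BLP} and of the Morawetz-type bounds of Perthame and Vega \cite{PV}.

\begin{lemma}
\label{ELASTIC}
{\rm (a)} Let $y$ be a finite combination of eigenfunctions, and let $U(t)=\e^{-t}\e^{\pm it\sqrt A}y$ for $t>0$. Then
$$\|A^{-7/20}U\|_{L^5(\Omega;H^{3/10}(\R))}+\|A^{-1/2}U\|_{\Rv(\R)}
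+\|\nabla A^{-1/2}U\|_{\Z(\R)}+\|U\|_{\Z(\R)}\leq C\|y\|.$$
{\rm (b)} If $y\in H^2\cap V$ and ${\rm Re}\,\varphi\geq1$, then for all $x_0$ and $r>0$
\begin{multline*}
|y(x_0)|^2+\frac1r\int_{B(x_0,r)}\big(|\nabla y|^2+|\varphi y|^2\big)\\
\leq C\int_\Omega|(\varphi^2+A)y|\Big(|\nabla y|+|\varphi y|+\frac{|y|}{|x-x_0|}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $Y$ be a strong solution of $\ptt Y+AY=k$ on $J$, and put $e_Y=\|\pt Y\|^2+\|Y\|_V^2$. We claim that
\begin{multline}
\label{MOR}
\int_J\Big(|Y(t,x_0)|^2+\frac1r\int_{B(x_0,r)}|\nabla_{t,x}Y|^2\Big)\d t\\
\leq C\Big[\sup_Je_Y+\int_Je_Y+\int_J\int_\Omega|k|\Big(|\nabla Y|+\frac{|Y|}{|x-x_0|}\Big)\Big].
\end{multline}
We may take $Y$ real and $x_0=0$. Let $N$ be a smooth extension of $n$. The multiplier $N\cdot\nabla Y$ shows that $\int_J\int_{\partial\Omega}|\partial_nY|^2$ is bounded by the right-hand side. Next, let $\psi=(r^2+|x|^2)^{1/2}$ and $QY=\nabla\psi\cdot\nabla Y+\frac12\Delta\psi\,Y$. Then
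$$\l k,QY\r=\ddt\l\pt Y,QY\r+\int_\Omega\Big(\nabla^2\psi\,\nabla Y\cdot\nabla Y-\frac14\Delta^2\psi\,Y^2\Big)
-\frac12\int_{\partial\Omega}\partial_n\psi\,|\partial_nY|^2.$$
Here $|\nabla\psi|\leq1$, $0\leq\Delta\psi\leq3/|x|$, $\nabla^2\psi\geq r^2\psi^{-3}$ and $-\Delta^2\psi=15r^4\psi^{-7}$. By Hardy's inequality, the right-hand side of \eqref{MOR} controls $\int_J\int_{B(0,2r)}(r^{-1}|\nabla Y|^2+r^{-3}Y^2)$. Letting $r\to0$ gives the pointwise term. The term with $\pt Y$ comes from the multiplier $r^{-1}\chi^2(x/r)Y$, where $\chi=1$ on $B(0,1)$ and $\chi=0$ outside $B(0,2)$. This proves \eqref{MOR}.

Applying \eqref{MOR} to free waves on unit intervals, we get the last three bounds in (a). For (b), take $Y=\e^{\varphi t}y$ on $(-\infty,0]$. Then $\sup e_Y+\int e_Y\leq2e_Y(0)\leq4\iint|k||\pt Y|$, and all remaining time integrals produce the same factor $(2\,{\rm Re}\,\varphi)^{-1}$.

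For the first bound in (a), split $y=\sum_jy_j$ into the clusters of (K1). The Fourier transform of $\e^{-|t|}\e^{\pm it\sqrt A}A^{-7/20}y$, multiplied by $(1+|\tau|)^{3/10}$, has $L^5(\Omega)$-norm at most
$$C\sum_j(1+|\tau\mp j|)^{-17/10}\|y_j\|.$$
This function is bounded by $C\|y\|$ in $L^2(\d\tau)$. We conclude by Minkowski's inequality, since multiplication by the indicator of a half-line is bounded on $H^{3/10}(\R)$.
\end{proof}

\subsection{Proof of Theorem \ref{THLIN}}
A hat denotes the Laplace transform. For ${\rm Re}\,\zeta>0$, set
$$a(\zeta)=1-\hat\mu(\zeta),\qquad\varphi(\zeta)=\zeta\,a(\zeta)^{-1/2}.$$
Since $|a-1|\leq\kappa$, the function $\varphi$ is holomorphic, and $|\varphi|$ is comparable to $|\zeta|$.

\smallskip\noindent
{\it Step 1: ${\rm Re}\,\varphi(\zeta)\geq{\rm Re}\,\zeta$.}
For $x>0$, the function $\e^{-xs}M(s)$ is convex and decreases to zero, so its cosine transform is nonnegative. Hence $a/\zeta=\omega/\zeta+\hat M$ has positive real part. Thus $\varphi^2=\zeta\cdot(\zeta/a)$ avoids $(-\infty,0]$, and ${\rm Re}\,\varphi>0$ by connectedness. Besides, $\varphi(\zeta)/\zeta\to1$ at infinity. The Herglotz representation of ${\rm Re}\,\varphi$ gives the claim.

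\smallskip\noindent
{\it Step 2: forces in $L^1H$.}
Let first $\xi=h=0$, with data in the span of finitely many eigenfunctions. Then
$$\hat\sigma=(\varphi^2+A)^{-1}\big(a^{-1/2}\varphi\sigma_0+v_0\big),\qquad
\hat v=(\varphi^2+A)^{-1}\big(a^{-1/2}\varphi v_0-a^{-1}A\sigma_0\big).$$
So $A^{1/2}\hat\sigma$ and $\hat v$ are combinations, with bounded scalar coefficients, of the four functions $(\varphi\mp i\sqrt A)^{-1}y$, where $y\in\{A^{1/2}\sigma_0,v_0\}$. Let $\ell$ be any linear functional on that span, and let $\beta\in\{0,\frac3{10}\}$. By Step 1, we can apply (K2) to the map $\zeta\mapsto\varphi(1+\zeta)-1$ and to the $H^2$-function
$$(1+\zeta)^\beta\,\ell\big((1+\zeta\mp i\sqrt A)^{-1}y\big)=(1+\zeta)^\beta\ell(\hat U(\zeta)).$$
By Plancherel's theorem,
$$\|\e^{-t}\ell(A^{1/2}\sigma)\|_{H^\beta(\R)}+\|\e^{-t}\ell(v)\|_{H^\beta(\R)}
\leq C\sum_{\pm,\,y}\|\ell(U)\|_{H^\beta(\R)}.$$
Choose as $\ell(y)$ the value at a point $x$ of $A^{-7/20}y$, $A^{-1/2}y$, $\partial_iA^{-1/2}y$ or $y$. We see that all the bounds of Lemma~\ref{ELASTIC}(a) hold for $\e^{-t}A^{1/2}\sigma$ and $\e^{-t}v$ in place of $U$. As $H^{3/10}(\R)\subset L^5(\R)$, we obtain in particular
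\begin{equation}
\label{L5}
\|A^{3/20}\sigma\|_{L^5((0,1)\times\Omega)}+\|A^{-7/20}v\|_{L^5((0,1)\times\Omega)}\leq C(\|\sigma_0\|_V+\|v_0\|).
\end{equation}
Sobolev's inequality gives $\|\sigma\|_{10}\leq C\|A^{3/20}\sigma\|_5$. General data follow by density.

The contribution of $(-\xi,h)$ is its convolution with the homogeneous solution operator. By Minkowski's inequality and \eqref{ENEST}, we get \eqref{EST1} with $\|h\|_{L^1H}$ in place of $\|h\|_\N$. From now on $\sigma_0$, $v_0$ and $\xi$ vanish. It remains to prove \eqref{EST2}, and \eqref{EST1} with $\|h\|_\W$. For the latter we may assume $h$ bounded, by truncation.

\smallskip\noindent
{\it Step 3: local energy and energy.}
Extend $h$ by zero beyond $T$. The quantity
$$I=\|\e^{-t}\sigma\|_{\Rv(\R)}+\|\e^{-t}\nabla\sigma\|_{\Z(\R)}+\|\e^{-t}v\|_{\Z(\R)}$$
is finite by Step 2. We have $(\varphi^2+A)\hat\sigma=\hat h$ and $\hat v=a^{-1/2}\varphi\hat\sigma$. Apply Lemma~\ref{ELASTIC}(b) at $\zeta=1+i\tau$ and integrate in $\tau$. For fixed $x$, use the Cauchy--Schwarz inequality and Plancherel's theorem. In view of \eqref{HARDY}, this gives $I^2\leq C\|h\|_\W I$. Then \eqref{ENID} yields $E[w]\leq\iint|hv|\leq C\|h\|_\W^2$.

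\smallskip\noindent
{\it Step 4: the Strichartz norm.}
We use the decomposition of Christ and Kiselev \cite{CK}. Let $\varpi(J)$ be either $\|h\|^2_{\W(J)}$ or $\|A^{7/20}h\|^2_{L^{5/4}(J\times\Omega)}$. In both cases $\varpi$ is superadditive, and $\varpi([0,t])$ is continuous in $t$. Moreover, the solution forced by $h{\bf 1}_J$ is bounded in $V\times H$ by $C\varpi(J)^{1/2}$. In the first case this is Step 3. In the second it is the dual of \eqref{L5}, because the entries of the solution operator are real functions of $A$.

Normalize $\varpi([0,T])=1$. Dividing the range of $t\mapsto t+\varpi([0,t])$ dyadically, we obtain nested partitions $\{J_{k,j}\}_{0\leq j<2^k}$ of $[0,T]$ with $|J_{k,j}|+\varpi(J_{k,j})\leq2^{1-k}$. Up to a null set, $\{s<t\}$ is the disjoint union of the rectangles $J_{k,2j}\times J_{k,2j+1}$. Hence $\sigma$ is the sum over $k$ and $j$ of the solutions forced by $h{\bf 1}_{J_{k,2j}}$, restricted to $J_{k,2j+1}$. By Remark~\ref{RESTART} and Step 2, each of them has $\St$-norm at most $C2^{-k/2}$. For fixed $k$ they have disjoint supports. Therefore $\|\sigma\|_\St\leq C\sum_k2^{k/5-k/2}\leq C$.
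\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absence of Concentration}
\label{S7}

\subsection{Statement of the result}
The next proposition says that a large Strichartz norm cannot build up in a short time with little dissipation.

\begin{proposition}
\label{RIGID}
For every $R>0$ there are $K\geq1$ and $\vartheta\in(0,1)$ with the following property. No solution of \eqref{LIN} with $h=h_0-\gamma\sigma^5$ and $h_0\in L^1(0,T;H)$ satisfies at the same time
\begin{gather*}
\sup_{[0,T]}\big(\|\sigma\|_V+\|v\|\big)\leq R,\qquad K\leq\|\sigma\|_\St\leq K+2,\\
T+\|\xi\|_{L^1V}+\|h_0\|_\N+\int_0^TD[w]\d t\leq\vartheta.
\end{gather*}
\end{proposition}

We find concentrations at many separated scales and contradict a Morawetz identity. This strategy goes back to Bourgain \cite{BOU} and, for waves on $\R^3$, to Nakanishi \cite{NAK} and Tao \cite{TAO}. The multiplier is that of \cite{GRI,SHS,BLP}. The point specific to our equation is Lemma~\ref{BAL}, where the memory terms are controlled by the dissipation.

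If $\gamma=0$, the claim follows from \eqref{EST1}. Let then $\gamma>0$, and suppose that a solution satisfies all three conditions. In this section $c$ and $C$ may depend on $R$ but not on $K$, while $C_K$ may depend on both. The symbol $o(1)$ denotes quantities that tend to zero uniformly as $\vartheta\to0$, for fixed $R$, $K$ and fixed $\eps$ below. We have $\|w\|_V\leq C$ and $\|h\|_\N\leq C_K$. Hence \eqref{EST1}, \eqref{HARDY} and Hardy's inequality give, uniformly in $x_0$,
\begin{equation}
\label{SMALLH}
\|v\|_\Z\leq C_K,\qquad\int_0^T\!\!\int_\Omega|h_0|\Big(|v|+|\nabla\sigma|+\frac{|\sigma|}{|x-x_0|}\Big)=o(1).
\end{equation}

\subsection{Two balance laws}
Put $e=\frac12v^2+\frac12|\nabla\sigma|^2+\frac\gamma6\sigma^6$.

\begin{lemma}
\label{BAL}
Let $0\leq t_1<t_2\leq T$ and $t_2-t_1\leq b\leq T$.

{\rm (a)} If $\chi(t,x)$ is Lipschitz and $|\chi|\leq1$, then
$$\Big[\int_\Omega\chi e\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\big(e\,\pt\chi-v\nabla\sigma\cdot\nabla\chi\big)
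+o(1)\big(1+b\|\pt\chi\|_\infty\big).$$

{\rm (b)} Let $X(x)$ be a smooth vector field and $\chi(x)$ a smooth function, supported in a ball of radius $Cb$. Assume $|X|\leq Cb$, $|\nabla X|+|\chi|\leq C$, and $X\cdot n\leq0$ on $\partial\Omega$. Then $P=\int_\Omega v(X\cdot\nabla\sigma+\chi\sigma)$ satisfies
\begin{multline*}
[P]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int_\Omega\Big\{\dv X\Big(\frac{|\nabla\sigma|^2-v^2}2+\frac\gamma6\sigma^6\Big)-\nabla X\,\nabla\sigma\cdot\nabla\sigma\\
+\chi\big(v^2-|\nabla\sigma|^2-\gamma\sigma^6\big)-\sigma\nabla\chi\cdot\nabla\sigma\Big\}+b\,o(1).
\end{multline*}
\end{lemma}

\begin{proof}
The quadratic identities below are first written for $(P_k\sigma,P_kv)$, which solves \eqref{LIN} with $P_k\xi$ and $P_kh$. The bounds on the memory terms are uniform in $k$. The other terms pass to the limit because $h\in L^1H$.

(a) Let $\zeta=\mu*w$, so that $\pt\zeta=\mu*v$. From \eqref{WDEF} and \eqref{LEIB},
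$$\nabla\sigma\cdot\nabla(\mu*v)=\pt e_1+\nabla\xi\cdot\nabla\zeta+\frac12\int_0^\infty|\nabla\delta_sw|^2m(\d s),$$
where $e_1=\frac12\mu*|\nabla w|^2-\frac12|\nabla\zeta|^2-\nabla F\cdot\nabla\zeta$ satisfies $\|e_1\|_{L^\infty L^1}\leq C\kappa_T$. Therefore
\begin{multline*}
\pt(e+e_1)-\dv(v\nabla\sigma)\\
=h_0v-\nabla\xi\cdot\nabla(\sigma+\zeta)-\gamma\sigma^5(\mu*v+\xi)-\frac12\int_0^\infty|\nabla\delta_sw|^2m(\d s).
\end{multline*}
The function $\sigma^5$ is bounded by $C_K$ in $L^1H\cap L^\infty L^{6/5}$, and $\|\mu*v\|\leq C\kappa_T$. So the right-hand side is $o(1)$ in $L^1((0,T)\times\Omega)$. Multiply by $\chi$ and integrate.

(b) We first show that
\begin{equation}
\label{DV}
\int_0^T\!\!\int_0^\infty\|\delta_sv\|^2m(\d s)\d t\leq C_K.
\end{equation}
The region $s>t$ contributes $\int_0^T\mu\|v\|^2\d t\leq C$. For $s<T$, the second equation of \eqref{LIN} gives
$$\int_s^T\|\delta_sv\|^2\d t=\big[\l\delta_sv,\delta_sw\r\big]_s^T
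+\int_s^T\big(\l\delta_s\sigma,\delta_sw\r_V-\l\delta_sh,\delta_sw\r\big)\d t.$$
Now $\delta_sw=\int_{t-s}^tv$ is bounded by $C_Ks$ in $L^\infty H$ and in $\Z$. Also, $\delta_s\sigma=\delta_sw-\mu*\delta_sw-\int_{t-s}^t\xi$ for $t>s$. Thus the right-hand side is at most $C_Ks+2\int_0^T\|\delta_sw\|_V^2\d t$. Since $\int_0^\infty s\,m(\d s)=\kappa$, we obtain \eqref{DV}.

Let $B=X\cdot\nabla$. Then
$$P'=\l-A\sigma+h,(B+\chi)\sigma\r+\l v,(B+\chi)(v-\mu*v-\xi)\r.$$
Integrating by parts, the terms free of $h_0$, $\xi$ and $\mu$ give the integrand in the statement, plus $\frac12\int_{\partial\Omega}X\cdot n\,|\partial_n\sigma|^2\leq0$. The terms with $h_0$ integrate to $b\,o(1)$ by \eqref{SMALLH}. So do those with $\xi$, since $\|(B+\chi)\xi\|\leq Cb\|\xi\|_V$, and so does $\l v,\chi\,\mu*v\r$.

There remains $\l v,B(\mu*v)\r$, which is not controlled by the energy. Apply \eqref{LEIB} to $v$ and $Bw$, and use $\l Bv,\mu*v\r=-\l v,(B+\dv X)\mu*v\r$. This gives
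\begin{multline*}
2\l v,B(\mu*v)\r=\ddt\big[\mu*\l v,Bw\r-\l\mu*v,Bw\r\big]\\
-\l v,(\dv X)\,\mu*v\r+\int_0^\infty\l\delta_sv,B\delta_sw\r m(\d s).
\end{multline*}
The first two terms integrate to at most $Cb\kappa_T$ in absolute value. By \eqref{DV}, the last one integrates to at most $C_Kb\sqrt\vartheta$.
\end{proof}

Let $G\subset\R^3$, let $\eps\in(0,\frac12)$, and let $|t-t'|\leq b\leq T$. Apply (a) between $t$ and $t'$ with
$$\chi(s,x)=\psi\Big(\frac{\dist(x,G)-|s-t'|}{\eps b}\Big),$$
where $\psi=1$ on $(-\infty,0]$, $\psi=0$ on $[1,\infty)$, and $\psi$ is affine in between. As $|v\nabla\sigma|\leq e$, we get, for either order of $t$ and $t'$,
\begin{equation}
\label{SPEED}
\int_Ge(t')\leq\int_{\{\dist(x,G)\leq|t-t'|+\eps b\}}e(t)+o(1).
\end{equation}

\subsection{Locating concentration}

\begin{lemma}
\label{CONC}
There are $K_0,c_1,C_1>0$, depending only on $R$, such that the following holds for small $\vartheta$. Every interval $J\subset[0,T]$ with $\|\sigma\|_{\St(J)}=K_0$ contains a time $t$ for which
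$$\int_{B(x,\,C_1\dist(t,\partial J))}\sigma^6(t)\geq c_1\quad\text{for some }x.$$
\end{lemma}

\begin{proof}
Let $\lambda=c_0|J|^{-1/2}$ and $\theta={\rm sign}(\sigma)(|\sigma|-\lambda)_+$. We have $|\sigma^5-\theta^5|\leq5\lambda\sigma^4$ and $\|\sigma\|_8^4\leq\|\sigma\|_6^{3/2}\|\sigma\|_{10}^{5/2}$. Hence $\|\sigma^5-\theta^5\|_{L^1(J;H)}\leq Cc_0K_0^{5/2}$. Restarting on $J$, Theorem~\ref{THLIN} and (K4) give
$$K_0\leq C_2+Cc_0K_0^{5/2}+CK_0^4\sup_J\|\theta\|_6^{3/10},$$
with $C_2=C_2(R)$. Fix $K_0=C_2+2$, and then $c_0$ so that the middle term is at most $1$. It follows that $\int_{\{|\sigma|>\lambda\}}\sigma^6\geq c$ at some time $t'\in J$.

At this time, for $k\geq0$, set
$$\rho_k=2^{k-1}\lambda,\qquad\theta_k=\min\{(|\sigma|-\rho_k)_+,\rho_k\},$$
and tile $\R^3$ with cubes $Q$ of side $\rho_k^{-2}$. Sobolev's inequality on each cube yields
\begin{align*}
c\leq C\sum_{k,Q}\|\theta_k\|^6_{L^6(Q)}
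&\leq C\sup_{k,Q}\|\theta_k\|^4_{L^6(Q)}\sum_k\big(\|\nabla\theta_k\|^2+\rho_k^4\|\theta_k\|^2\big)\\
&\leq C\sup_{k,Q}\|\theta_k\|^4_{L^6(Q)}\big(\|\sigma\|_V^2+\|\sigma\|_6^6\big).
\end{align*}
Since $\theta_k^6\leq\rho_k^4\sigma^2$, some cube $Q$ of side $r\leq C|J|$ has $\|\sigma(t')\|_{L^2(Q)}\geq cr$. By the first equation of \eqref{LIN},
$$\|\sigma(t)-\sigma(t')\|_{L^2(Q)}\leq C|t-t'|+Cr\vartheta.$$
Moving $t'$ by a small multiple of $r$, if needed, we find $t\in J$ with $\dist(t,\partial J)\geq cr$ and $\|\sigma(t)\|_{L^2(Q)}\geq cr$. Finally, $\|\sigma\|_{L^2(Q)}\leq r\|\sigma\|_{L^6(Q)}$.
\end{proof}

\subsection{Proof of Proposition \ref{RIGID}}
Put $\Gamma=2C_1+3$. We choose, in this order, $\eps$ small, an integer $\nu$ large, $K$ large, and $\vartheta$ small.

\smallskip\noindent
{\it Step 1: separated scales.}
The interval $[0,T]$ contains $\lfloor(K/K_0)^5\rfloor$ nonoverlapping intervals as in Lemma~\ref{CONC}, and each provides a time. Let $\beta=\eps/(4\Gamma)$. If $K$ is large, we can select among these times $t_\star,t_1,\dots,t_\nu$ such that $b_j=|t_j-t_\star|$ satisfies $0<b_{j+1}\leq\beta b_j$.

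Indeed, let $d$ be the diameter of the set of times. Cut its convex hull into $\lceil4/\beta\rceil$ equal pieces and keep a most populated one. Take as $t_1$ an endpoint of the hull at distance at least $d/4$ from that piece. Repeat inside the piece, and after $\nu$ steps take $t_\star$ among the remaining times.

As $t_\star$ and $t_j$ come from different intervals, there are points $x_j$ with
\begin{equation}
\label{EVENT}
\int_{B(x_j,C_1b_j)}\sigma^6(t_j)\geq c_1.
\end{equation}

\smallskip\noindent
{\it Step 2: an annulus with little energy.}
By \eqref{SPEED}, each ball $B(x_j,(C_1+2)b_j)$ carries energy at least $\gamma c_1/12$ at time $t_\star$. The total energy is at most $C$. So some $x_\star\in\Omega$ lies in at least $c\nu$ of these balls. The intervals $I_j=[\eps b_j,3\Gamma b_j]$ are disjoint. Hence, for $\nu$ large, one of these $c\nu$ indices satisfies
$$\int_{\{|x-x_\star|\in I_j\}}e(t_\star)\leq\eps,\qquad\dist(x_\star,\partial\Omega)\notin I_j.$$
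Fix this $j$ and write $b=b_j$. If $\dist(x_\star,\partial\Omega)>3\Gamma b$, place the origin at $x_\star$. Otherwise, place it at a point of $\partial\Omega$ within $\eps b$ of $x_\star$. In both cases the ball in \eqref{EVENT} lies in $B(0,\Gamma b)$. By \eqref{SPEED}, for all $t$ between $t_\star$ and $t_j$,
\begin{equation}
\label{QUIET}
\int_{\{|t-t_\star|+3\eps b\leq|x|\leq2\Gamma b\}}e(t)\leq\eps+o(1).
\end{equation}

\smallskip\noindent
{\it Step 3: the contradiction.}
We write $\rho$ for any quantity bounded by $C\eps^{1/3}+o(1)$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $B(0,\Gamma b)$ and to $0$ outside $B(0,2\Gamma b)$, with $|\nabla\chi|\leq C/b$. On the shell $\Sigma=\{\Gamma b\leq|x|\leq2\Gamma b\}$, \eqref{QUIET} and H\"older's inequality give
$$\int_\Sigma(e+b^{-2}\sigma^2)\leq\rho.$$
If $0\in\partial\Omega$, then $|x\cdot n|\leq C_\Omega|x|^2$ on $\partial\Omega$. Hence, in both cases of Step 2, the field
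$$X=\chi\,(x-C_\Omega|x|^2N)$$
satisfies $X\cdot n\leq0$, where $N$ extends $n$. Moreover, $|\nabla X-\chi\,{\rm Id}|\leq C{\bf 1}_\Sigma+Cb$. With $\nabla X$ replaced by $\chi\,{\rm Id}$ and the last term dropped, the integrand in Lemma~\ref{BAL}(b) equals $-\chi(e+\frac\gamma3\sigma^6)$. By Lemma~\ref{BAL}(a), $\int\chi e$ varies by at most $\rho$ between $t_\star$ and $t_j$. So, whichever of the two times comes first,
\begin{equation}
\label{VIR}
b\int_\Omega\chi e(t_j)\leq|P(t_j)|+|P(t_\star)|+b\rho.
\end{equation}

Let $W=\nabla\sigma+x\sigma/|x|^2$. Then $\|W\|\leq C$ by Hardy's inequality, and $P=\int\chi v\,x\cdot W+O(b^2)$. Splitting the integral at $|x|=3\eps b$, we get $|P(t_\star)|\leq b\rho$ from \eqref{QUIET}. Next, $|W|^2=|\nabla\sigma|^2+\dv(x\sigma^2/|x|^2)$, so that $\int\chi|W|^2\leq\int\chi|\nabla\sigma|^2+\rho$. Splitting at $|x|=(1+3\eps)b$, we get
$$|P(t_j)|\leq\frac b2\int_\Omega\chi\big(v^2+|\nabla\sigma|^2\big)(t_j)+b\rho.$$
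Now \eqref{VIR} and \eqref{EVENT} give $\gamma c_1/6\leq C\eps^{1/3}+o(1)$. This is false for $\eps$ and $\vartheta$ small.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Semigroup in the State Space}
\label{S8}

\subsection{Local solutions}

\begin{lemma}
\label{LOCAL}
If a Shatah--Struwe solution exists on $[0,T]$, then $F_0\in\St(0,T)$. Every Strichartz state has a unique maximal Shatah--Struwe solution. If its existence time $T_{\max}$ is finite, then $u\notin\St(0,T_{\max})$. Besides, for an increasing function $\mathcal Q$,
\begin{equation}
\label{BOUND}
\sup_{t<T_{\max}}\|(u(t),\pt u(t),F^t)\|_\X+\int_0^{T_{\max}}D[u]\d t\leq\mathcal Q(\|z\|_\X).
\end{equation}
\end{lemma}

\begin{proof}
If $u\in\St$, then $g-f(u)\in L^1H$, and Theorem~\ref{THLIN} with Remark~\ref{RESTART} gives $u-\mu*u-F_0\in\St$. This proves the first claim.

Let now $F_0\in\St$. The operator $1-\mu*$ is invertible on $\St$, with inverse of norm at most $1/\omega$, and
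$$\|f(u_1)-f(u_2)\|_{L^1H}\leq C\big\|1+|u_1|+|u_2|\big\|_\St^4\|u_1-u_2\|_\St.$$
So, for small $T$, the map sending $u$ to the solution of \eqref{LIN2} with $F=F_0$ and $h=g-f(u)$ is a contraction on a small ball of $\St$. By \eqref{FT}, the later states are again Strichartz states. Uniqueness and continuation follow by restarting. If $T_{\max}<\infty$ and $u\in\St(0,T_{\max})$, the linear theory extends $u$ to $T_{\max}$, and hence beyond it.

Let $\Phi(r)=\int_0^rf$. From \eqref{ENID},
$$\ddt\Big(E[u]+\int_\Omega\Phi(u)-\l g,u\r-\l F_0,u\r_V\Big)+D[u]=-\l F_0',u\r_V.$$
The functional in parentheses is coercive by \eqref{EFFE}. Together with \eqref{TAIL}, this gives \eqref{BOUND}.
\end{proof}

\subsection{Removing the rough part of the state}
Fix $R_0>0$. For a small $\varrho>0$, consider the open sets
$$\U_k=\big\{z\in\X\,:\,\|z\|_\X<R_0,\ \|(1-P_k)F_0\|_\F<\varrho\big\}.$$
They increase with $k$ and exhaust the open ball of radius $R_0$. In the rest of the section, $C$ may depend on $R_0$, and $C_k$ on $R_0$ and $k$. A bar denotes the difference of two objects with indices $1$ and $2$.

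If $\psi\in C^2(\R)$ and $|\psi''(r)|\leq C(1+|r|^3)$, the embedding $L^{6/5}\subset V^*$ and H\"older's inequality give
\begin{equation}
\label{COMP}
\big\|A^{-1}(\psi(p_1)-\psi(p_2))\big\|_*\leq C\sup_p\big(\|\psi'(p)\|_{3/2}+\|\psi''(p)\|_2\|p_2\|_*\big)\|\bar p\|_*,
\end{equation}
where $p$ ranges over the convex combinations of $p_1(t)$ and $p_2(t)$, for $t\leq T$.

\begin{lemma}
\label{CREEP}
Let $f_0(r)=f(r)-f'(0)r$. If $\varrho$ is small, $T\leq1$ and $z\in\U_k$, the equation
$$p-\mu*p+A^{-1}f_0(p)=(1-P_k)F_0$$
has a solution on $[0,T]$ with $\|p\|_*\leq C\varrho$ and $\|\bar p\|_*\leq C\|\bar z\|_\X$. If $z$ is a Strichartz state, then $p\in\St$.
\end{lemma}

\begin{proof}
We have $\|\mu*p\|_*\leq\kappa\|p\|_*$. By \eqref{COMP}, the map $A^{-1}f_0$ has a small Lipschitz constant on small balls. So the contraction principle applies. For $\|p\|_V\leq1$, elliptic regularity gives
$$\|A^{-1}f_0(p)\|_{10}\leq C\|f_0(p)\|_{30/23}\leq C\|p\|_V\|p\|_{10}.$$
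Hence the iterates stay bounded in $\St$ when $F_0\in\St$.
\end{proof}

Given a Strichartz state $z\in\U_k$ and its solution $u$, we set
$$y=u-p,\qquad\sigma=y-\mu*y-P_kF_0,\qquad v=\pt u.$$
Then $(\sigma,v)$ solves \eqref{LIN} with
\begin{equation}
\label{SPLIT}
\begin{aligned}
\xi&=p'-\mu*p'+\mu y(0)+P_kF_0',\\
h&=g-\big[f(y+p)-f(p)\big]-f'(0)p.
\end{aligned}
\end{equation}
We have $\|\xi\|_{L^1V}\leq C$ and $\|P_kF_0\|_\Y\leq C_k$. By \eqref{BOUND}, $\|\sigma\|_V+\|v\|\leq R$, where $R$ depends only on $R_0$. Let $q$ be the majorant \eqref{MAJ} of $p$. Since $|f(y+p)-f(y)-f(p)|\leq C|yp|(1+|y|^3+|p|^3)$, Young's inequality and \eqref{EFFE} give, for every $\eps>0$,
\begin{equation}
\label{POINT}
|h+\gamma y^5|\leq\eps|y|^5+|g|+C_\eps\big(1+q+q^4|y|\big).
\end{equation}

\begin{proposition}
\label{APRIORI}
There are $T,\varrho>0$, depending only on $R_0$, such that for every $k$ the solutions starting from Strichartz states in $\U_k$ exist on $[0,T]$ and satisfy
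$$\|y\|_\Y\leq C_k,\qquad
\|\bar y\|_\Y+\sup_{[0,T]}\big(\|\bar u\|_V+\|\pt\bar u\|\big)\leq C_k\|\bar z\|_\X.$$
\end{proposition}

\begin{proof}
Take $K$ and $\vartheta$ from Proposition~\ref{RIGID}. Let $t\leq T$ with $t<T_{\max}$. By Theorem~\ref{THLIN}, $y\in\Y(0,t)$. Cut $[0,t]$ into intervals $J_1,\dots,J_{\nu+1}$ with $\|y\|_{\St(J_j)}=K+1$ for $j\leq\nu$ and $\|y\|_{\St(J_{\nu+1})}\leq K+1$. Put
$$a_j=\|y-\sigma\|_{\St(J_j)},\qquad b_j=\|q^4y\|_{\W(J_j)},\qquad c_j=\int_{J_j}\big(\|\xi\|_V+D[u]\big)\d t.$$
Clearly $\sum c_j\leq C$. As $y-\sigma=\mu*y+P_kF_0$, we have $\sum a_j^5\leq C_K\kappa_T^5(\nu+1)+C_k$. Restarting on $J_j$ and using \eqref{EST1} and \eqref{POINT}, we get $\|\sigma\|_{\Rv(J_j)}\leq C_K+Cb_j$. Therefore
$$\|y\|^2_{\Rv(0,t)}\leq C_k+C\sum_j\|\sigma\|^2_{\Rv(J_j)}\leq C_k+C_K(\nu+1)+C\sum_jb_j^2.$$
On the other hand, $\sum b_j^2\leq C\varrho^8\|y\|^2_{\Rv(0,t)}$, by \eqref{SUPER} and Lemma~\ref{PROD}. For $\varrho$ small, we deduce
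\begin{equation}
\label{RBOUND}
\|y\|^2_{\Rv(0,t)}\leq C_k+C_K(\nu+1).
\end{equation}
So, if $\nu\geq1$, some $j\leq\nu$ satisfies
\begin{equation}
\label{GOOD}
a_j^5+b_j^2+c_j\leq C_K(\kappa_T^5+\varrho^8)+C_k/\nu.
\end{equation}

Restart \eqref{LIN} at the left endpoint $t_1$ of this $J_j$, and put $h_0=h+\gamma\sigma^5$. The new $w$ is $u(t_1+\cdot)-u(t_1)$, whence $D[w](s)\leq D[u](t_1+s)+C\mu(s)$. If $a_j\leq1$, then $K\leq\|\sigma\|_{\St(J_j)}\leq K+2$. Moreover, by \eqref{POINT} and Remark~\ref{RESTART}, the sum in the last condition of Proposition~\ref{RIGID} is at most
$$C_K(\eps+a_j)+C_\eps(T+b_j)+c_j+C\kappa_T.$$
Choose $\eps$, and then $T$ and $\varrho$, small in terms of $R_0$ alone. By \eqref{GOOD}, if $\nu$ exceeded some $C_k$, we would have $a_j\leq1$ and the above sum would be less than $\vartheta$. This is impossible. Hence $\nu\leq C_k$, and \eqref{RBOUND} gives $\|y\|_{\Y(0,t)}\leq C_k$. As $p\in\St$, Lemma~\ref{LOCAL} shows that $T_{\max}>T$.

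For two solutions, let $a=1+|y_1|+|y_2|+|p_1|+|p_2|$. From \eqref{SPLIT},
$$|\bar h|\leq C\big(a^4|\bar y|+a^3|\bar p||y_2|+|\bar p|\big).$$
By Lemma~\ref{PROD}, Lemma~\ref{CREEP} and \eqref{EST1}, for every $t\leq T$,
$$\|\bar y\|_{\Y(0,t)}+\sup_{[0,t]}\big(\|\bar u\|_V+\|\pt\bar u\|\big)\leq C_k\|\bar z\|_\X+C\|a^4\bar y\|_{\N(0,t)}.$$
Cut $[0,T]$ into at most $C_k$ intervals $[t_{i-1},t_i]$ on which $[a]\leq C\varrho$. For $t=t_i$, the last term is at most $C_k\|\bar y\|_{\Y(0,t_{i-1})}+C\varrho^4\|\bar y\|_{\Y(0,t_i)}$. With $\varrho$ small, we conclude by induction on $i$.
\end{proof}

\subsection{Proof of Theorem \ref{THA}}
By \eqref{BOUND}, one radius $R_0$, and hence one time step $T$, serves along the whole evolution of a bounded set. Only $k$ changes from one step to the next. Thus Shatah--Struwe solutions are global. By Proposition~\ref{APRIORI} and \eqref{TAIL}, the solution map is Lipschitz from a dense subset of $\U_k$ into $C([0,T],\X)$. It therefore extends to $\U_k$, and the limits are weak solutions. Every compact subset of the open ball lies in some $\U_k$. Iterating, we obtain the semigroup, together with (i) and (ii).
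\qed

\smallskip
By Fatou's lemma, \eqref{BOUND} holds for every $z\in\X$, with $T_{\max}=\infty$.

\subsection{Comparison with the linear semigroup}
Let $S_0(t)$ be the linear semigroup corresponding to $f=g=0$.

\begin{proposition}
\label{SMOOTH}
Let $\C\subset\X$ be compact, and let $L,\eps>0$. There are a neighborhood $\OO$ of $\C$ and a constant $C_\star$ such that, for all $z_1,z_2\in\OO$,
$$\|S(L)z_1-S(L)z_2-S_0(L)\bar z\|_\X\leq\eps\|\bar z\|_\X+C_\star\sup_{[0,L]}\|\bar u\|.$$
\end{proposition}

\begin{proof}
By Theorem~\ref{THA}(ii), the assertion is stable under composition of time steps. So we may assume $\C\subset\U_k$ and $L\leq T$. By density, we may take for $z_1,z_2$ Strichartz states.

The map $z\mapsto(y,p)$ extends to a Lipschitz map from $\U_k$ into $\St\times W^{1,1}(0,T;V)$. The image of $\C$ is compact, and bounded functions are dense in both factors. Hence, given $\beta\in(0,1)$, we find $\lambda\geq1$ and $\OO\subset\U_k$ such that, for all $z_1,z_2\in\OO$,
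$$a\leq\tfrac12\lambda+a_\sharp,\qquad|p_1|+|p_2|\leq\tfrac12\lambda+q_\sharp,$$
for some nonnegative $a_\sharp$ and $q_\sharp$ with $[a_\sharp]+\|q_\sharp\|_V\leq\beta$. Here $a$ is as in the proof of Proposition~\ref{APRIORI}.

Use a cutoff at height $\lambda$ to write $f=f_\flat+f_\sharp$, where $f_\flat$ is globally Lipschitz and $f_\sharp=0$ on $[-\lambda,\lambda]$. Then $|f_\sharp''(r)|\leq C|r|^3$, with $C$ independent of $\lambda$. We split $f(u_i)$ as
$$f_\flat(u_i)+\big[f_\sharp(y_i+p_i)-f_\sharp(p_i)\big]+f_\sharp(p_i),$$
and call $h_1,h_2,h_3$ the differences of the three terms. First, $\|h_1\|_{L^1H}\leq C_\lambda\sup\|\bar u\|$. Next, $h_2=0$ where $a\leq\lambda$, and $a\leq2a_\sharp$ elsewhere. Thus $|h_2|\leq C(a_\sharp^4|\bar y|+a_\sharp^3|\bar p||y_2|)$. By Lemma~\ref{PROD} and \eqref{COMP},
$$\|h_2\|_\N+\|A^{-1}h_3\|_*\leq C_k\beta^3\|\bar z\|_\X.$$
The vector to be estimated is the state at time $L$ of the linear solution with zero initial state and force $-(h_1+h_2+h_3)$. Apply \eqref{EST1} to $h_1$ and $h_2$, and \eqref{ENEST} with $F=-A^{-1}h_3$ to $h_3$. Then use \eqref{TAIL}, and take $\beta$ small.
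\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Global Attractor}
\label{S9}

\subsection{States of small dissipation}
We begin with an elliptic lemma, in which the convolution runs over the whole past.

\begin{lemma}
\label{ELL}
Let $u\in C(\R,V)$ take values in a compact set, and let $A(u-\mu*u)+f(u)$ be bounded in $H$. Then $\|Au\|$ is bounded, in terms of that set and that bound.
\end{lemma}

\begin{proof}
Write $f(u)=qu+b$, where $q=u^{-1}f(u){\bf 1}_{\{|u|>\lambda\}}$ and $|b|\leq C_\lambda$. By compactness, $\sup_t\|q\|_{3/2}$ is small for large $\lambda$. Then the operator $\Theta y=\mu*y-A^{-1}(qy)$ has norm less than one on both $L^\infty(\R;L^6)$ and $L^\infty(\R;L^{10})$. Since $u-\Theta u$ is bounded in $H^2$, the Neumann series gives $u\in L^\infty(\R;L^{10})$. So $f(u)$ is bounded in $H$. Hence so is $Au-\mu*Au$, and finally $Au$.
\end{proof}

In particular, stationary displacements lie in $H^2$. They are Shatah--Struwe solutions, so the points of $\E$ are fixed by $S(t)$.

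\begin{lemma}
\label{REST}
Let $z_n$ be bounded in $\X$, with state functions $F_n$ and solutions $u_n$. Let $t_n\to\infty$, and assume that for every $L>0$
$$\int_{t_n-L}^\infty\|F_n'\|_V\d t+\int_{t_n-L}^{t_n+L}D[u_n]\d t\to0.$$
Then a subsequence of $S(t_n)z_n$ converges in $\X$ to a point of $\E$.
\end{lemma}

\begin{proof}
Rename $u_n(t_n+\cdot)$ as $u_n$, and put $v_n=\pt u_n$. We pass to subsequences freely. The functions $u_n$ are bounded in $L^\infty(\R;V)$. On bounded intervals, $v_n$ is bounded in $H$ and $\pt v_n$ in $V^*$. So $u_n$ converges in $C_{\rm loc}(\R,H)$.

The numbers $s\in\R$ for which $\delta_su_n\to0$ in $L^2_{\rm loc}(\R;V)$ form an additive group. Along a subsequence, this group contains almost every point of $\{\mu'<0\}$, a set of positive measure. By Steinhaus' theorem it is all of $\R$. Hence the limit of $u_n$ is a constant $u_\star$. By dominated convergence, $u_n-\mu*u_n-\omega u_n\to0$ in $L^2_{\rm loc}(\R;V)$. Passing to the limit in the equation, $\omega Au_\star+f(u_\star)=g$.

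Let $0\leq\psi\in C_c^\infty(\R)$. For every $s$,
$$\int\psi\|\delta_sv_n\|^2\d t=-\int\l\pt(\psi\,\delta_sv_n),\delta_su_n\r\d t\to0.$$
As $v_n=\delta_1u_n+\int_0^1\delta_sv_n\,\d s$, we get $v_n\to0$ in $L^2_{\rm loc}(\R;H)$. Testing the equation with $\psi u_n$, we then find
$$\int\psi\big(\omega\|u_n\|_V^2+\l f(u_n),u_n\r\big)\d t\to\int\psi\l g,u_\star\r\d t
=\int\psi\big(\omega\|u_\star\|_V^2+\l f(u_\star),u_\star\r\big)\d t.$$
Since $rf(r)\geq-C(1+r^2)$, Fatou's lemma shows that $u_n\to u_\star$ strongly in $L^2_{\rm loc}(\R;V)$.

Pick $s<0$ such that $(u_n,v_n)(s)\to(u_\star,0)$ in $V\times H$. The distance in $\F$ between $Mu_\star$ and the state function at that time is at most
$$\int_{t_n+s}^\infty\|F_n'\|_V\d t+\int_0^\infty\mu(r)\|u_n(s-r)-u_\star\|_V\d r\to0.$$
So $S(t_n+s)z_n\to(u_\star,0,Mu_\star)$. We conclude by the continuity of $S(-s)$.
\end{proof}

The set $\E$ is bounded, by \eqref{EFFE}. A stationary solution has $D[u](t)=\frac12\mu(t)\|u_\star\|_V^2$. Thus the lemma applies to sequences in $\E$, and $\E$ is compact. By \eqref{BOUND}, it also shows that every trajectory approaches $\E$ as $t\to\infty$.

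\subsection{A contraction inequality}
The next estimate is a form of the quasi-stability of Chueshov and Lasiecka \cite{CL}, with an extra term for the remote past. Let $C_0=\sup_t\|S_0(t)\|$.

\begin{proposition}
\label{QUASI}
There is $L>0$, with $C_0M(L/2)\leq\frac14$, such that every compact $\C\subset\X$ has a neighborhood $\OO$ and a constant $C_\star$ for which
$$\|S(L)z_1-S(L)z_2\|_\X\leq\frac14\|\bar z\|_\X+C_0\int_{L/2}^\infty\|\bar F_0'\|_V\d\tau+C_\star\sup_{[0,L]}\|\bar u\|$$
whenever $z_1,z_2\in\OO$.
\end{proposition}

\begin{proof}
We claim that, for all large $L$, we have $\|S_0(L)z\|_\X\leq\frac18\|z\|_\X$ whenever $F_0=0$ on $[L/2,\infty)$. Otherwise this fails for some $L_n\to\infty$ and some unit vectors $z_n$. By \eqref{BOUND}, the interval $[L_n/2,L_n]$ contains a subinterval of length $\sqrt{L_n}$ on which the integral of $D[u_n]$ tends to zero. Let $t_n$ be its midpoint. Lemma~\ref{REST} with $f=g=0$ gives $S_0(t_n)z_n\to0$. Hence $S_0(L_n)z_n\to0$, a contradiction.

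For a general $\bar z$, split $\bar F_0'$ at $L/2$. Apply the claim to the first part and the bound $C_0$ to the second. Then use Proposition~\ref{SMOOTH} with $\eps=\frac18$.
\end{proof}

\subsection{Asymptotic compactness}
Let $\K$ be the set of complete trajectories $Z:\R\to\X$ with fading range. Letting the initial time tend to $-\infty$ in \eqref{FT}, we see that on $\K$
\begin{equation}
\label{FK}
F^t(\tau)=\int_0^\infty\mu(\tau+s)u(t-s)\d s.
\end{equation}
As in \cite{KSZ}, we use the finiteness of the total dissipation to start the argument in the far past.

\begin{proposition}
\label{AC}
Let $z_n$ lie in a fading set, and let $t_n\to\infty$. Along a subsequence, $Z_n(t)=S(t_n+t)z_n$ converges in $\X$ for every $t\in\R$. The limit $Z$ belongs to $\K$ and approaches $\E$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
We may assume that $u_n(t_n+\cdot)$ converges in $C_{\rm loc}(\R,H)$, and that the limits
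$$d_i=\lim_n\int_{t_n+i}^{t_n+i+1}D[u_n]\d t$$
exist for all integers $i$. By \eqref{BOUND}, $\sum d_i<\infty$.

Let $\OO$ be any neighborhood of $\E$. We claim that there is $t_0$ such that, for each $t\leq t_0$, we have $Z_n(t)\in\OO$ for large $n$. If not, there are $s_j\to-\infty$ with $Z_n(s_j)\notin\OO$ for infinitely many $n$. Choose such an $n=n_j$ so large that $t_n+2s_j\geq j$ and
$$\int_{t_n+2s_j}^{t_n+s_j/2}D[u_n]\d t\leq\sum_{i\leq s_j/2}d_i+\frac1j.$$
Lemma~\ref{REST} at the times $t_{n_j}+s_j$ gives a contradiction.

Take now the neighborhood given by Proposition~\ref{QUASI} for $\C=\E$. The function
$$\beta(t)=\limsup_{n,n'\to\infty}\|Z_n(t)-Z_{n'}(t)\|_\X$$
is bounded on $\R$. For $t\leq t_0$, Proposition~\ref{QUASI}, \eqref{TAIL} and Fatou's lemma give
$$\beta(t+L)\leq\frac14\beta(t)+C_0\int_0^\infty\mu(L/2+s)\beta(t-s)\d s\leq\frac12\sup_{s\leq t_0}\beta(s).$$
Hence $\beta=0$ on $(-\infty,t_0]$. By continuity of the semigroup, $Z_n(t)$ converges for all $t$, and the limit is a complete trajectory. By \eqref{BOUND} and \eqref{TAIL}, the forward orbit of a fading set is fading, so $Z\in\K$. The last assertion follows from the claim.
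\end{proof}

\subsection{Proof of Theorem \ref{THB}: existence and (i)}
Define
$$\A=\{Z(0):Z\in\K\}.$$
This set is invariant, and it attracts fading sets by Proposition~\ref{AC}. Given $Z\in\K$, apply that proposition with $z_n=Z(-n)$ and $t_n=n$. We find that $Z$ approaches $\E$ as $t\to-\infty$. Since $\E$ is bounded, \eqref{BOUND} shows that $\A$ is bounded. By \eqref{FK}, it is fading.

Any sequence in $\A$ can be written as $S(n)z_n$ with $z_n\in\A$. So $\A$ is compact, again by Proposition~\ref{AC}. Two compact invariant sets that attract fading sets attract each other, and hence coincide. Both statements in (i) have been proved along the way.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity and Dimension}
\label{S10}

\noindent
We apply Proposition~\ref{QUASI} with $\C=\A$. In view of \eqref{FK}, any $Z_1,Z_2\in\K$ satisfy
\begin{multline}
\label{REN}
\|\bar Z(t+L)\|_\X\leq\frac14\|\bar Z(t)\|_\X+C_0\int_0^\infty\mu(L/2+s)\|\bar Z(t-s)\|_\X\d s\\
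+C_\star\sup_{[t,t+L]}\|\bar u\|.
\end{multline}
Taking the supremum over $t\leq-L$,
\begin{equation}
\label{DET}
\sup_{t\leq0}\|\bar Z(t)\|_\X\leq2C_\star\sup_{t\leq0}\|\bar u(t)\|.
\end{equation}

\subsection{Proof of Theorem \ref{THB}(ii)}
Apply \eqref{DET} to two translates of one trajectory. Since $\pt u$ is bounded in $H$, we get $\|Z(t+s)-Z(t)\|_\X\leq C|s|$, uniformly on $\K$. So $\pt u$ is bounded in $V$, and $\ptt u$ in $H$. By \eqref{FK},
$$A(u-\mu*u)+f(u)=g-\ptt u\quad\text{on }\R.$$
Lemma~\ref{ELL} bounds $\|Au\|$, and then \eqref{FK} bounds $\int_0^\infty\|AF'\|\d\tau$.
\qed

\subsection{Proof of Theorem \ref{THB}(iii)}
Reduce $\alpha$ so that $\e^{2\alpha s}\mu(s)$ is summable and
$$\e^{\alpha L}\Big(\frac14+C_0\int_0^\infty\mu(L/2+s)\e^{\alpha s}\d s\Big)\leq\frac34.$$
Endow $\K$ with the bounded metric $|\bar Z|_\alpha=\sup_{t\leq0}\e^{\alpha t}\|\bar Z(t)\|_\X$. Multiply \eqref{REN} by $\e^{\alpha(t+L)}$, and take the supremum over $0\leq t+L\leq T$. This gives
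$$|\bar Z(T+\cdot)|_\alpha\leq4\e^{-\alpha T}|\bar Z|_\alpha+4C_\star\sup_{[-L,T]}\|\bar u\|.$$
Fix $T$ with $4\e^{-\alpha T}\leq\frac14$. By Theorem~\ref{THA}(ii), $(\bar u,\pt\bar u)$ is bounded in $V\times H$ on $[-L,T]$ by $C|\bar Z|_\alpha$. By the Arzel\`a--Ascoli theorem, there is an integer $\nu$ with the following property. Every subset of $\K$ of diameter at most $r$ splits into $\nu$ pieces, on each of which the last term above is at most $r/4$. The shift by $T$ maps each piece onto a set of diameter at most $r/2$, and it maps $\K$ onto itself. So $\K$ is covered by $\nu^j$ sets of diameter $C2^{-j}$, for every $j$. As $Z\mapsto Z(0)$ is Lipschitz, the fractal dimension of $\A$ is at most $\log_2\nu$.
\qed

\subsection{Proof of Theorem \ref{THB}(iv)}
The map $u\mapsto\omega Au+f(u)$, from $H^2\cap V$ to $H$, is $C^1$ and Fredholm of index zero. By the Sard--Smale theorem, its regular values form a residual set. They are the forces for which all stationary states are hyperbolic.

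Let $g$ be such a force. The stationary displacements are compact in $V$ and bounded in $H^2$, hence compact in $H^2$ by the equation. They are isolated there, so $\E$ is finite. By (i), every $Z\in\K$ tends to a single point of $\E$ as $t\to-\infty$. Fix $z_\star=(u_\star,0,Mu_\star)\in\E$, and let $\K_j$ be the set of $Z\in\K$ that stay within $1/j$ of $z_\star$ for $t\leq0$. We claim that, for some $j$,
\begin{equation}
\label{WINDOW}
\sup_{t\leq0}\|\bar u(t)\|\leq2\sup_{[-j,0]}\|\bar u\|,\quad\forall Z_1,Z_2\in\K_j.
\end{equation}

If not, for each $j$ we normalize a difference so that the left-hand side is $1$, and translate it by a time $t_j<-j$ at which its norm is at least $\frac12$. By \eqref{DET} and (ii), a subsequence converges in $C_{\rm loc}(\R,H)$ to a nonzero solution $d\in L^\infty(\R;V)$ of
$$\ptt d+A(d-\mu*d)+f'(u_\star)d=0\quad\text{on }\R.$$
The symbol $\Lambda(\tau)=-\tau^2+(1-\hat\mu(i\tau))A+f'(u_\star)$ is Fredholm of index zero from $V$ to $V^*$. It is injective at $\tau=0$ by hyperbolicity. It is injective at $\tau\neq0$ because
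$$-\tau\,{\rm Im}\,\hat\mu(i\tau)=\int_0^\infty(1-\cos\tau s)\,m(\d s)>0.$$
Locally, $\Lambda$ is the Fourier transform of a summable operator-valued function. By the operator-valued Wiener lemma \cite{BP}, so is $\Lambda^{-1}$. Hence the Fourier transform of $d$ has empty support, and $d=0$. This contradiction proves \eqref{WINDOW}.

Given $\eps>0$, let $\ell(\bar u)$ list sufficiently many Fourier coefficients of $\bar u$ at sufficiently many times in $[-j,0]$. Then
$$\sup_{[-j,0]}\|\bar u\|\leq\eps\sup_{[-j,0]}\big(\|\bar u\|_V+\|\pt\bar u\|\big)+|\ell(\bar u)|.$$
For $\eps$ small, \eqref{DET} and \eqref{WINDOW} give $\|\bar Z(0)\|_\X\leq C|\ell(\bar u)|$ on $\K_j$. So $\{Z(0):Z\in\K_j\}$ is a Lipschitz image of a subset of a Euclidean space. The attractor is the union of the images of these finitely many sets under the maps $S(1),S(2),\dots$, each of which is Lipschitz on $\A$. Its Hausdorff dimension is therefore finite.
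\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Weighted State and History Spaces Revisited}
\label{S11}

\noindent
Let ${\mathcal M}=L^2_\mu(\R^+;V)$ and $\V=L^2_{1/\mu}(\{\mu>0\};V)$. The extended state space of \cite{FGP} is $V\times H\times\V$, with third variable $\xi=\mu u+F'$. The history space of \cite{DAF} is $V\times H\times{\mathcal M}$, with third variable $\eta=u-\phi$, where $\phi$ is the past history. They are linked by the map
$$\xi(\tau)=\Pi\eta(\tau)=-\int_0^\infty\mu'(\tau+s)\eta(s)\d s,$$
which has norm one from ${\mathcal M}$ to $\V$ \cite[Lemma 12.1]{FGP}. Since
\begin{equation}
\label{VTAIL}
\int_t^\infty\|\xi\|_V\d\tau\leq\sqrt{M(t)}\,\|\xi\|_\V,
\end{equation}
both spaces map continuously into $\X$, and their bounded sets are fading. In the history space, $\A$ stands for the set of triplets $(u(0),\pt u(0),s\mapsto\delta_su(0))$ with $u$ coming from $\K$.

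\begin{corollary}
\label{COR}
Equation \eqref{EQ} generates a continuous semigroup on each of the two weighted spaces. The set $\A$ is compact there, and it attracts every trajectory in the weighted norm. It attracts all bounded sets in that norm if and only if \eqref{NEC} holds. In that case its fractal dimension in the weighted norm is finite.
\end{corollary}

\begin{proof}
Let $\theta^t(s)=\delta_su(t)$, with $u$ extended by zero. By \eqref{FT},
$$\xi^t=\Pi\theta^t+F_0'(t+\cdot),\qquad\eta^t=\theta^t-\phi_0(\cdot-t).$$
Continuity then follows from Theorem~\ref{THA}. In the setting of Proposition~\ref{AC}, dominated convergence shows that $\theta_n^{t_n}$ converges in ${\mathcal M}$ to the history of the limit trajectory. The same argument gives the compactness of $\A$.

So attraction depends only on the translation semigroups in the two formulas. Both tend to zero strongly, which settles single trajectories. Both have squared norm $\sup_{\mu(s)>0}\mu(t+s)/\mu(s)$. By the semigroup property, this tends to zero exactly when \eqref{NEC} holds. In that case bounded sets are attracted.

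Conversely, assume that bounded sets are attracted. Take bounded data and times $t_n\to\infty$. The translated terms are differences of two precompact sequences. Their only possible limit is zero: by \eqref{VTAIL} in the first case, and because their supports escape to infinity in the second. Hence the translation semigroups tend to zero in norm.

Finally, \eqref{NEC} implies the hypothesis of Theorem~\ref{THB}(iii). The map from $(\K,|\cdot|_\alpha)$ to the history space is Lipschitz, since $\e^{2\alpha s}\mu(s)$ is summable. Composing with $\Pi$, so is the map to the extended state space.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ADA} D.R.~Adams, {\it Traces of potentials arising from translation invariant operators}, Ann.\ Scuola Norm.\ Sup.\ Pisa {\bf 25} (1971), 203--217.

\bibitem{BG} M.~Beceanu, M.~Goldberg, {\it Strichartz estimates and maximal operators for the wave equation in $\R^3$}, J.\ Funct.\ Anal.\ {\bf 266} (2014), 1476--1510.

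\bibitem{BP} S.~Bochner, R.S.~Phillips, {\it Absolutely convergent Fourier expansions for non-commutative normed rings}, Ann.\ of Math.\ {\bf 43} (1942), 409--418.

\bibitem{BOU} J.~Bourgain, {\it Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J.\ Amer.\ Math.\ Soc.\ {\bf 12} (1999), 145--171.

\bibitem{BLP} N.~Burq, G.~Lebeau, F.~Planchon, {\it Global existence for energy critical waves in 3-D domains}, J.\ Amer.\ Math.\ Soc.\ {\bf 21} (2008), 831--845.

\bibitem{CP} V.V.~Chepyzhov, V.~Pata, {\it Some remarks on stability of semigroups arising from linear viscoelasticity}, Asymptot.\ Anal.\ {\bf 46} (2006), 251--273.

\bibitem{CK} M.~Christ, A.~Kiselev, {\it Maximal functions associated to filtrations}, J.\ Funct.\ Anal.\ {\bf 179} (2001), 409--425.

\bibitem{CL} I.~Chueshov, I.~Lasiecka, {\it Long-time behavior of second order evolution equations with nonlinear damping}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 195} (2008), no.\ 912.

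\bibitem{CMP} M.~Conti, E.M.~Marchini, V.~Pata, {\it Semilinear wave equations of viscoelasticity in the minimal state framework}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 27} (2010), 1535--1552.

\bibitem{COP} M.~Conti, V.~Pata, {\it Weakly dissipative semilinear equations of viscoelasticity}, Commun.\ Pure Appl.\ Anal.\ {\bf 4} (2005), 705--720.

\bibitem{DAF} C.M.~Dafermos, {\it Asymptotic stability in viscoelasticity}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 37} (1970), 297--308.

\bibitem{DGP} V.~Danese, P.G.~Geredeli, V.~Pata, {\it Exponential attractors for abstract equations with memory and applications to viscoelasticity}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 35} (2015), 2881--2904.

\bibitem{EJ} S.~Elliott, M.T.~Jury, {\it Composition operators on Hardy spaces of a half-plane}, Bull.\ Lond.\ Math.\ Soc.\ {\bf 44} (2012), 489--495.

\bibitem{FGP} M.~Fabrizio, C.~Giorgi, V.~Pata, {\it A new approach to equations with memory}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 198} (2010), 189--232.

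\bibitem{GPR} C.~Giorgi, J.E.~Mu\~noz Rivera, V.~Pata, {\it Global attractors for a semilinear hyperbolic equation in viscoelasticity}, J.\ Math.\ Anal.\ Appl.\ {\bf 260} (2001), 83--99.

\bibitem{GRI} M.G.~Grillakis, {\it Regularity and asymptotic behavior of the wave equation with a critical nonlinearity}, Ann.\ of Math.\ {\bf 132} (1990), 485--509.

\bibitem{KSZ} V.~Kalantarov, A.~Savostianov, S.~Zelik, {\it Attractors for damped quintic wave equations in bounded domains}, Ann.\ Henri Poincar\'e {\bf 17} (2016), 2555--2584.

\bibitem{LMS1} C.~Liu, F.~Meng, C.~Sun, {\it Well-posedness and attractors for a super-cubic weakly damped wave equation with $H^{-1}$ source term}, J.\ Differential Equations {\bf 263} (2017), 8718--8748.

\bibitem{LMS2} C.~Liu, F.~Meng, C.~Sun, {\it Well-posedness and attractors for the sub-quintic weakly damped wave equation with low-regularity forcing on $\R^3$}, arXiv:2611.11146 (2026).

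\bibitem{NAK} K.~Nakanishi, {\it Scattering theory for the nonlinear Klein--Gordon equation with Sobolev critical power}, Internat.\ Math.\ Res.\ Notices (1999), 31--60.

\bibitem{PV} B.~Perthame, L.~Vega, {\it Morrey--Campanato estimates for Helmholtz equations}, J.\ Funct.\ Anal.\ {\bf 164} (1999), 340--355.

\bibitem{PRU} J.~Pr\"uss, {\it Evolutionary integral equations and applications}, Birkh\"auser, Basel, 1993.

\bibitem{SEE} R.~Seeley, {\it Interpolation in $L^p$ with boundary conditions}, Studia Math.\ {\bf 44} (1972), 47--60.

\bibitem{SHS} J.~Shatah, M.~Struwe, {\it Well-posedness in the energy space for semilinear wave equations with critical growth}, Internat.\ Math.\ Res.\ Notices (1994), 303--309.

\bibitem{SMS} H.F.~Smith, C.D.~Sogge, {\it On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math.\ {\bf 198} (2007), 107--153.

\bibitem{TAO} T.~Tao, {\it Spacetime bounds for the energy-critical nonlinear wave equation in three spatial dimensions}, Dyn.\ Partial Differ.\ Equ.\ {\bf 3} (2006), 93--110.

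\end{thebibliography}
\end{document}
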